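# A short proof of the Liouville theorem for the heterogeneous distortion inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kangasniemi and Onninen proved that a map $f\in W^{1,n}_{\rm loc}(\mathbb R^n,\mathbb R^n)$ which tends to $0$ at infinity and satisfies $|Df|^n\le KJ_f+\sigma^n|f|^n$, with $\sigma\in L^{n-\varepsilon}\cap L^{n+\varepsilon}$, vanishes identically. We give a short proof using only integration by parts, the Helmholtz projection and Sobolev's inequality. The hypothesis $\sigma\in L^{n+\varepsilon}$ turns out to be unnecessary.

## 1. Introduction

Fix $n\ge2$, $K\ge1$ and a measurable function $\sigma\ge0$. A *solution* is a map $f\in W^{1,n}_{\rm loc}$, with values in $\mathbb R^n$, such that

$$|Df|^n\le KJ_f+\sigma^n|f|^n\quad\text{a.e.}\tag{1}$$

Here $|Df|$ is the operator norm and $J_f=\det Df$. Unless stated otherwise, solutions, integrals and Lebesgue spaces are taken on all of $\mathbb R^n$.

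**Theorem 1.** *Let $\sigma\in L^q\cap L^n$ for some $0<q<n$. If $f$ is a solution and $f(x)\to0$ as $|x|\to\infty$, then $f=0$ a.e.*

### Previous results

Under the stronger hypothesis $\sigma\in L^{n-\varepsilon}\cap L^{n+\varepsilon}$, Astala, Iwaniec and Martin proved this for $n=2$ and asked about higher dimensions [1, §8.5]. The affirmative answer is the main theorem of Kangasniemi and Onninen [8, Theorem 1.3].

Their proof first shows that $f$ is continuous and that $|Df|/|f|\in L^n$. A logarithmic isoperimetric inequality and a Morrey decay estimate then show that a nontrivial $f$ has no zeros. This allows them to form the Sobolev map $h=(\log|f|,f/|f|)$ into $\mathbb R\times\mathbb S^{n-1}$ and apply Lipschitz truncation to it.

The truncation was meant to give $|Dh|\in L^p$ for some $p<n$ [8, Lemma 7.2], but that proof has an error. In the correction [9] the authors report that they could not reprove the lemma. They recover the theorem from a weaker, logarithmic estimate involving the maximal function of $|Dh|$.

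The most recent treatment I know is by Kangasniemi and Zhu [11, §6]. They combine that logarithmic estimate with higher integrability and a chain-of-balls argument. They show that it suffices for $f$ to be bounded and to tend to $0$ along one sequence going to infinity [11, Theorem 1.8]. The absence of zeros is extended to variable $K$ in [10].

### What is new

Section 2 is a complete proof of Theorem 1. It does not need $f$ to be continuous or free of zeros. It uses no manifold-valued maps, Morrey estimates, Lipschitz truncation, maximal functions or chains of balls.

We write $J_f/|f|^n$ as the product of a gradient and a divergence-free field, and cut both fields at a level of $|Df|/|f|$. This gives directly

$$\int\frac{|Df|^p}{|f|^p}\le C\int\sigma^p\qquad\text{for }p\text{ close to }n.$$

Up to the value of the constant, this is the estimate that [8, Lemma 7.2] was meant to supply. Sobolev's inequality then finishes the proof.

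Sections 3 and 4 are not needed for Theorem 1. They prove the other two theorems of [8], on Hölder continuity and the absence of zeros. Section 4 also gives a global Harnack inequality for $\sigma$ in the Lorentz space $L^{n,1}$, which contains [11, Theorem 1.8]. To my knowledge, that inequality and the removal of $L^{n+\varepsilon}$ from Theorem 1 are new.

The bound $|Df|/|f|\in L^n$ and the plan of going below the exponent $n$ come from [8]. Proposition 2 is an elementary instance of the commutator method of Jawerth, Rochberg and Weiss [7]. Commutators were applied to Jacobians by Iwaniec and Sbordone [6], Milman [12], and Greco and Iwaniec [4]. Integrating over levels and absorbing is also the pattern of Faraco and Zhong [2]. No result of these papers is assumed.

### Standard facts

Let $\mathcal G$ be the closure in $L^n$ of $\{\nabla\varphi:\varphi\in C_c^\infty\}$. A divergence-free field $V\in L^{n/(n-1)}$ satisfies $\int V\cdot F=0$ for all $F\in\mathcal G$. Besides Sobolev's inequality, Section 2 uses two textbook facts (see [5, 15]).

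**The Helmholtz projection.** The operator $P=\nabla\Delta^{-1}\operatorname{div}$ is a matrix of products of Riesz transforms. It is bounded on $L^r$ for $1<r<\infty$, and it projects $L^n$ onto $\mathcal G$.

**The Piola identity.** Let $X:\mathbb R^n\to\mathbb R^n$ be smooth, with $X$ and $DX$ bounded. Let $f\in W^{1,n}_{\rm loc}$, and let $\varphi\in W^{1,n}\cap L^\infty$ have compact support. Then

$$\int(\operatorname{adj}Df)X(f)\cdot\nabla\varphi=-\int(\operatorname{div}X)(f)\,J_f\,\varphi.\tag{2}$$

For smooth $f$ this is integration by parts, since the columns of $\operatorname{adj}Df$ are divergence free. The general case follows by mollifying $f$.

## 2. Proof of Theorem 1

### An estimate for div-curl pairs

**Proposition 2.** *There is $\delta_0=c(n)/K\in(0,1)$ with the following property. Let $0\le g\in L^n$, let $E\in\mathcal G$, and let $V$ be divergence free. Suppose that a.e.*

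$$|E|\le g,\qquad |V|\le g^{n-1},\qquad g^n\le K\,E\cdot V+\sigma^n.\tag{3}$$

*Then $\int g^p\le 6K\int(2\sigma)^p$ whenever $0<|p-n|\le\delta_0$.*

*Proof.* Put $k(t)=\min(t,1/t)$ and $\theta=1/(2n)$.

**Step 1: one level.** We claim that there is $C_0=C_0(n)\ge1$ such that, for all $\lambda>0$,

$$\Big|\int_{\{g\le\lambda\}}E\cdot V\Big|\le C_0\int g^n\,k(g/\lambda)^\theta.\tag{4}$$

Replacing $(g,E,V)$ by $(g/\lambda,E/\lambda,V/\lambda^{n-1})$, we may assume $\lambda=1$. Write $E=E_0+E_1$ and $V=V_0+V_1$, where the index $0$ denotes the part on $\{g\le1\}$ and the index $1$ the part on $\{g>1\}$. Since $E=PE_0+PE_1$ and $\int V\cdot PE_0=0$,

$$\int_{\{g\le1\}}E\cdot V=\int V_0\cdot E=\int V_0\cdot PE_1-\int V_1\cdot PE_0 .$$

Let $r=n-\frac12$ and $s=n+\frac12$, with conjugate exponents $r'$ and $s'$. By Young's inequality and the boundedness of $P$ on $L^r$ and $L^s$, the right side has modulus at most

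$$C\int\big(|V_0|^{r'}+|E_1|^r+|V_1|^{s'}+|E_0|^s\big)\le C\int_{\{g\le1\}}\big(g^{(n-1)r'}+g^s\big)+C\int_{\{g>1\}}\big(g^r+g^{(n-1)s'}\big).$$

Here $(n-1)r'=n+\frac1{2n-3}$ and $(n-1)s'=n-\frac1{2n-1}$. So both exponents on $\{g\le1\}$ are at least $n+\theta$, and both exponents on $\{g>1\}$ are at most $n-\theta$. This proves (4).

**Step 2: integrate over the levels.** Put $\delta_0=1/(32nC_0K)$ and $\delta=|p-n|$, so that $\delta\le\delta_0\le\theta/2$. Fix $\tau>0$ and set

$$w(t)=k(t/\tau)^\delta,\qquad I=\int g^nw(g).$$

Since $w\le1$, the integral $I$ is finite. We have $w(t)=-\int_t^\infty w'(\lambda)\,d\lambda$. Because $k(t)=e^{-|\log t|}$, the triangle inequality gives

$$\lambda|w'(\lambda)|=\delta\,w(\lambda)\le\delta\,w(t)\,k(t/\lambda)^{-\theta/2}\qquad(t>0,\ \lambda\ne\tau).$$

Both $w'$ and $E\cdot V$ are integrable. Fubini's theorem, (4), and the last inequality with $t=g(x)$ therefore give

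$$\begin{aligned}\int w(g)\,E\cdot V&=-\int_0^\infty w'(\lambda)\int_{\{g\le\lambda\}}E\cdot V\,dx\,d\lambda\\&\le C_0\delta\int g^nw(g)\int_0^\infty k(g/\lambda)^{\theta/2}\,\frac{d\lambda}\lambda\,dx=8nC_0\delta\,I\le\frac I{4K}.\end{aligned}$$

**Step 3: absorb.** Almost everywhere,

$$g^n\le2K\,E\cdot V+3K\,g^n\mathbf 1_{\{g\le2\sigma\}}.$$

Where $g>2\sigma$, this follows from (3) and $\sigma^n\le g^n/2$. Elsewhere it follows from $|E\cdot V|\le g^n$. Multiply by $w(g)$ and integrate. By Step 2, the first term on the right contributes at most $I/2$. Hence

$$\int g^nw(g)\le6K\int_{\{g\le2\sigma\}}g^nw(g).\tag{5}$$

Finally, $\tau^{-\delta}w(t)\uparrow t^{-\delta}$ as $\tau\downarrow0$, and $\tau^{\delta}w(t)\uparrow t^{\delta}$ as $\tau\uparrow\infty$. By monotone convergence,

$$\int g^p\le6K\int_{\{g\le2\sigma\}}g^p\le6K\int(2\sigma)^p.\qquad\blacksquare$$

### The pair attached to a solution

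On $\{f\neq0\}$ define

$$g=\frac{|Df|}{|f|},\qquad E=\frac{(Df)^Tf}{|f|^2},\qquad V=\frac{(\operatorname{adj}Df)f}{|f|^n},$$

and let all three vanish on $\{f=0\}$. Every matrix $A$ satisfies $A\operatorname{adj}A=(\det A)\,\mathrm{Id}$ and $|\operatorname{adj}A|\le|A|^{n-1}$. So $E\cdot V=J_f/|f|^n$ on $\{f\ne0\}$, and (1) gives (3).

For $0<a<1$ put

$$S_a=\{a<|f|<1/a\},\qquad u_a=\min\Big(\log^+\frac{|f|}a,\ \log\frac1{a^2}\Big).$$

By the chain rule, $u_a\in W^{1,n}_{\rm loc}\cap L^\infty$ and $\nabla u_a=E\,\mathbf 1_{S_a}$. If $f\to0$ at infinity, then $S_a$ is bounded and $u_a$ has compact support.

**Lemma 3.** *If $\sigma\in L^n$ and $f$ is a solution tending to $0$ at infinity, then $g\in L^n$, $E\in\mathcal G$ and $\operatorname{div}V=0$.*

*Proof.* Fix a smooth function $\chi$ with $\chi=0$ on $[0,\frac12]$ and $\chi=1$ on $[1,\infty)$, and put $\psi(t)=t\chi'(t)$. The field $X(y)=\chi(|y|/a)\,y/|y|^n$ has divergence $\psi(|y|/a)/|y|^n$. So (2) reads

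$$\int\chi(|f|/a)\,V\cdot\nabla\varphi=-\int\psi(|f|/a)\,(E\cdot V)\,\varphi.\tag{6}$$

Take $\varphi=u_a$. The right side vanishes, because $u_a=0$ where $|f|\le a$ and $\psi(|f|/a)=0$ elsewhere. Thus $\int_{S_a}E\cdot V=0$, and (3) gives $\int_{S_a}g^n\le\int\sigma^n$. Letting $a\to0$ shows that $g\in L^n$. It follows that $\nabla u_a\to E$ in $L^n$, so $E\in\mathcal G$.

Now fix $\varphi\in C_c^\infty$ in (6) and let $a\to0$. Pointwise, $\chi(|f|/a)V\to V$ and $\psi(|f|/a)\to0$. Since $g\in L^n$, dominated convergence gives $\int V\cdot\nabla\varphi=0$. $\blacksquare$

### Conclusion

Let $p=\max(q,n-\delta_0)$. Then $1<p<n$ and $\sigma\in L^p$. By Lemma 3 and Proposition 2, $g\in L^p$. Since $u_a$ has compact support, Sobolev's inequality gives

$$\|u_a\|_{np/(n-p)}\le C\|\nabla u_a\|_p\le C\|g\|_p<\infty,$$

with $C$ independent of $a$. As $a\to0$, we have $u_a\to\infty$ at every point where $f\ne0$. By Fatou's lemma, $f=0$ a.e. This proves Theorem 1. $\blacksquare$

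## 3. Continuity

Astala, Iwaniec and Martin also asked whether solutions are continuous. For completeness we include the sharp answer [8, Theorem 1.1]. The argument is Morrey's, as in [8], and no novelty is claimed. It uses two classical facts.

- **Morrey's lemma** [13, Theorem 3.5.2]. Let $u\in W^{1,n}_{\rm loc}$ and $0<\alpha<1$. If $\int_{B(x,r)}|Du|^n\le Cr^{n\alpha}$ for small $r$, locally uniformly in $x$, then $u\in C^{0,\alpha}_{\rm loc}$, with local seminorms controlled by these bounds.
- **The isoperimetric inequality** for $W^{1,n}$ maps [14, Lemma II.1.2]. Combined with Hölder's inequality, it gives $\int_{B(x,r)}J_f\le\frac rn\int_{\partial B(x,r)}|Df|^n$ for a.e. $r$.

**Theorem 4.** *Let $f$ be a solution in a domain $\Omega$, with $\sigma\in L^{n+\varepsilon}_{\rm loc}(\Omega)$. Put $\gamma_\varepsilon=\varepsilon/(n+\varepsilon)$ and $\gamma=\min(1/K,\gamma_\varepsilon)$. Then $f\in C^{0,\alpha}_{\rm loc}$ for all $0<\alpha<\gamma$, and also for $\alpha=\gamma$ if $1/K\ne\gamma_\varepsilon$. These ranges cannot be enlarged.*

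*Proof.* Suppose that $\sigma|f|\in L^s_{\rm loc}$, where $s>n$ and $\beta:=1-n/s\ne1/K$. By (1), the function $\Phi(r)=\int_{B(x,r)}|Df|^n$ satisfies $\Phi\le\frac Knr\Phi'+Cr^{n\beta}$, locally uniformly in $x$. That is,

$$(r^{-n/K}\Phi)'\ge-Cr^{n\beta-n/K-1}.$$

Integrating from $r$ to a fixed radius gives $\Phi(r)\le Cr^{n\min(\beta,1/K)}$. Hence $f\in C^{0,\min(\beta,1/K)}_{\rm loc}$.

By Sobolev embedding, $\sigma|f|\in L^s_{\rm loc}$ for every $s<n+\varepsilon$, which gives all $\alpha<\gamma$. In particular $f$ is locally bounded. So we may also take $s=n+\varepsilon$ when $1/K\ne\gamma_\varepsilon$.

For sharpness, assume $0\in\Omega$, write $L=\log(1/|x|)$, and let

$$f=2e_1+\zeta(x)\,|x|^{\gamma-1}L^b\,x .$$

Here $\zeta$ is a smooth cutoff equal to $1$ near $0$, with support so small that $|f|\ge1$. Then (1) holds with $\sigma^n=(|Df|^n-KJ_f)^+$, which is bounded away from the origin. Near $0$,

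$$|Df|^n-KJ_f=|x|^{n(\gamma-1)}L^{nb}\,(1-K\gamma+Kb/L).$$

- If $1/K<\gamma_\varepsilon$, take $b=0$. Then $\sigma=0$ near $0$.
- If $1/K>\gamma_\varepsilon$, take $b=-1$. Then $\sigma^{n+\varepsilon}\le C|x|^{-n}L^{-n-\varepsilon}$ near $0$.
- If $1/K=\gamma_\varepsilon$, take $b=\gamma/(2n)$. Then $\sigma^{n+\varepsilon}=C|x|^{-n}L^{-1-\varepsilon/(2n)}$ near $0$.

In each case $\sigma\in L^{n+\varepsilon}$. The identity $|f(x)-f(0)|=|x|^\gamma L^b$ near $0$ excludes every larger exponent. $\blacksquare$

## 4. Bounded solutions

For $h\ge0$ put

$$N(h)=\sum_{j\in\mathbb Z}2^j\,|\{h>2^j\}|^{1/n}.$$

This is comparable to the Lorentz norm $\|h\|_{L^{n,1}}$. By Chebyshev's inequality, it is finite when $h\in L^{n-\varepsilon}\cap L^{n+\varepsilon}$.

**Theorem 5.** *Let $f$ be a bounded solution on $\mathbb R^n$ with $\sigma\in L^n$, and let $g=|Df|/|f|$ as above.*

*(a) $\int g^p\le6K\int(2\sigma)^p$ whenever $0<|p-n|\le\delta_0$.*

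*(b) If $N(\sigma)<\infty$, then $\operatorname{ess\,sup}|f|\le e^{C(n,K)N(\sigma)}\operatorname{ess\,inf}|f|$.*

*(c) If $\sigma\in L^{n+\varepsilon}_{\rm loc}$, then the continuous representative of $f$ vanishes either everywhere or nowhere.*

Part (c) is [8, Theorem 1.2]. Part (b) contains [11, Theorem 1.8].

*Proof.* Take $a$ so small that $\|f\|_\infty<1/a$. Then $u_a=\log^+(|f|/a)$.

(a) It suffices to extend Lemma 3 to bounded $f$. For $R>1$ let $\eta=\min\big(1,(2-\log|x|/\log R)^+\big)$. As $R\to\infty$, we have $\eta\uparrow1$ and $\int|\nabla\eta|^n=C(\log R)^{1-n}\to0$. Taking $\varphi=\eta^nu_a$ in (6) gives

$$\int_{S_a}\eta^n\,E\cdot V\le n\|u_a\|_\infty\int_{S_a}(\eta g)^{n-1}|\nabla\eta|.$$

By (3) and Young's inequality,

$$\int_{S_a}\eta^ng^n\le C_a\int|\nabla\eta|^n+2\int\sigma^n.$$

Letting $R\to\infty$ and then $a\to0$ shows that $g\in L^n$. Also $\nabla(\eta u_a)\to\nabla u_a$ in $L^n$ as $R\to\infty$, so $\nabla u_a\in\mathcal G$. The rest of the proof of Lemma 3 is unchanged.

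(b) Use (5) with $\delta=\delta_0$ and $\tau=2^i$. Since $t^nw(t)$ is increasing,

$$2^{in}|\{g>2^i\}|\le6K\int(2\sigma)^nw(2\sigma)\le C\sum_j2^{-\delta_0|i-j|}\,2^{jn}|\{\sigma>2^j\}|.$$

Take $n$-th roots, use subadditivity of $t^{1/n}$, and sum over $i$. This gives $N(g)\le CN(\sigma)$.

We have $g\le\sum_j2^{j+1}\mathbf 1_{\{g>2^j\}}$, and $\int_A|x-z|^{1-n}dz\le C|A|^{1/n}$ for every measurable set $A$. So the potential estimate [3, Lemma 7.16] gives, for every ball $B$ and a.e. $x\in B$,

$$|u_a(x)-(u_a)_B|\le C\int_B\frac{|\nabla u_a(z)|}{|x-z|^{n-1}}\,dz\le CN(g)\le CN(\sigma),$$

where $(u_a)_B$ is the mean over $B$. Hence the essential oscillation of $\log\max(|f|,a)$ on $\mathbb R^n$ is at most $CN(\sigma)$. Let $a\to0$.

(c) Let $B=B(x,r)$. Choose $0\le\eta\le1$ in $C_c^\infty(2B)$, with $\eta=1$ on $B$ and $|\nabla\eta|\le2/r$. Let $m$ be the mean of $u_a$ on $2B\setminus B$. Since $\operatorname{div}V=0$, the Hölder and Poincaré inequalities on this annulus give

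$$\int\eta\,V\cdot\nabla u_a=-\int(u_a-m)\,V\cdot\nabla\eta\le C\int_{2B\setminus B}g^n.$$

Let $a\to0$ and use (3) to get $\int_Bg^n\le C\int_{2B\setminus B}g^n+\int_{2B}\sigma^n$. Adding $C\int_Bg^n$ to both sides (Widman's hole filling) gives

$$\int_Bg^n\le\frac C{C+1}\int_{2B}g^n+\int_{2B}\sigma^n .$$

The last term is $O(r^{n\gamma_\varepsilon})$, locally uniformly in $x$. Iteration gives $\int_{B(x,r)}g^n=O(r^{n\alpha})$ for some $\alpha\in(0,1)$. By Morrey's lemma, the local Hölder seminorms of $u_a$ are bounded independently of $a$. But if $f(x)=0\ne f(y)$, then $u_a(y)-u_a(x)\to\infty$ as $a\to0$, a contradiction. $\blacksquare$

**Remark.** The map $f=e_1/\log(e+|x|)$ tends to $0$ at infinity and solves (1) with $\sigma=1/\big((e+|x|)\log(e+|x|)\big)$. This $\sigma$ is bounded and lies in $L^{n,s}$ for every $s>1$, in particular in $L^n$. So the condition $q<n$ cannot be dropped from Theorem 1, and $L^{n,1}$ cannot be replaced by any $L^{n,s}$ with $s>1$ in Theorem 5(b).
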